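\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title{The Lie correspondence and primitive generators for Hall algebras.}
\author{Claude}
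\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the three conjectures of Berenstein and Greenstein on Hall algebras of profinitary exact categories. The finiteness conjecture is true, while the multiplicity conjecture and the Lie correspondence are false over every finite field. For a quiver, the exponential lies in the completed enveloping algebra exactly when the oriented cycles are pairwise disjoint. We then prove a corrected Lie correspondence for all profinitary hereditary abelian categories. For nilpotent representations of a quiver, the simple roots of the corrected enveloping algebra are the dimension vectors of the simple, not necessarily nilpotent, representations.
\end{abstract}

\section{Introduction}

The Hall algebra began as a device for counting subgroups of finite abelian $p$-groups. Ringel \cite{Ri} and Green \cite{Gr} turned it into a source of quantum groups: for an acyclic quiver, the simple representations generate the positive part of a quantized enveloping algebra. Outside of finite type this is a proper subalgebra. Sevenhant and Van den Bergh \cite{SV2} showed that the missing generators can be chosen primitive. Berenstein and Greenstein \cite{BG} found that primitive generation has little to do with quivers, and holds for a large class of exact categories. They proposed that a Lie theory, with real and imaginary roots and an exponential, exists in the same generality. This paper decides their conjectures and supplies a replacement for the principal one.

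The setting is as follows. An exact category $\sA$ is {\it profinitary} if its Hom sets are finite and each element $\gamma$ of its Grothendieck monoid $\Gamma$ is the class of finitely many objects up to isomorphism. Let $V_\gamma$ be the space of primitive elements of degree $\gamma$ in the Hall algebra $H$. One calls $\gamma$ a {\it real simple root} if $\dim V_\gamma=1$ and an {\it imaginary simple root} if $\dim V_\gamma\geq 2$. Its {\it multiplicity} is
\[
m_\gamma=\#\{\textrm{indecomposable objects of class }\gamma\}-\dim V_\gamma .
\]
The {\it quantum enveloping algebra} $U\subset H$ is generated by the $V_\gamma$ with $\gamma$ a real simple root. Let $e_\gamma$ be the sum of all objects of class $\gamma$. The {\it exponential} is $\Exp=\sum_\gamma e_\gamma$, and the {\it exponential algebra} $E\subset H$ is generated by the $e_\gamma$. The introduction of \cite{BG} makes three conjectures for profinitary $\sA$.
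\begin{itemize}
\item[(F)] The monoid $\Gamma$ is locally finite: each element is a sum of two elements in finitely many ways.
\item[(M)] Every imaginary simple root has non-zero multiplicity.
\item[(L)] (Lie correspondence.) $E=U$. In particular, $\Exp$ lies in the completion of $U$.
\end{itemize}
In (M) the category is also assumed cofinitary; we will see that this is automatic. The evidence in \cite{BG} consists of acyclic quivers and a collection of computed examples.

\begin{theorem}
\label{main1}
Conjecture {\rm (F)} is true. Conjectures {\rm (M)} and {\rm (L)} fail for abelian categories over every finite field, and each of the inclusions $E\subset U$ and $U\subset E$ can fail.
\end{theorem}

\noindent The counterexamples are small. For instance, the finite length sheaves on a scheme of finite type over $\mZ$ satisfy (M) or (L) if and only if all tangent spaces at closed points have dimension at most one. This might suggest that the Lie correspondence only needs a hypothesis on self-extensions of simple objects. Our second result shows that the failure is much more widespread.

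\begin{theorem}
\label{main2}
Let $Q$ be a finite quiver and let $\sA$ be the category of all, or of all nilpotent, finite dimensional representations of $Q$ over a finite field. Then $\Exp$ lies in the completion of $U$ if and only if no two distinct simple oriented cycles of $Q$ have a vertex in common.
\end{theorem}

The defect lies in the definition of $U$, which selects primitive elements by the dimension of the space containing them. One should instead use the orthogonal projection $p_\gamma$ of $e_\gamma$ to $V_\gamma$, whatever the dimension of $V_\gamma$ may be.

\begin{theorem}
\label{main3}
Let $\sA$ be a profinitary hereditary abelian category.
\begin{enumerate}
\item The algebra $E$ is generated by the primitive elements $p_\gamma$. It is the smallest subalgebra generated by homogeneous primitive elements whose completion contains $\Exp$.
\item If $\sA$ is the category of nilpotent representations of a finite quiver $Q$ over $\mathbb{F}_q$, then $p_\gamma\neq 0$ if and only if $Q$ has a simple representation of dimension vector $\gamma$ over $\mathbb{F}_q$.
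\end{enumerate}
\end{theorem}

\noindent The simple representation in (2) is not required to be nilpotent. Its existence is equivalent to a combinatorial condition on $\gamma$ that does not involve $q$; see Theorem \ref{roots}. The closest earlier results are Schiffmann's description of the Hall algebra of an oriented cycle \cite{Sch} and Bozec's construction of one primitive generator for each multiple of a vertex with loops \cite{Bo}. The full spaces of primitive elements for quivers are studied by Bozec and Schiffmann \cite{BS}.

Two observations drive the proofs. The first is that $E$ is also generated by the semisimple objects. The second is that the Fourier transform of a product vanishes on simple representations, so that each simple representation defines a linear form on a space of primitive elements. To make these forms available over small fields, we extend a theorem of Le Bruyn and Procesi \cite{LP} to all finite fields.

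We do not decide whether $U\subset E$ for every quiver with disjoint cycles, nor whether Theorem \ref{main3}(1) holds without heredity.

\subsection{Notation}

Throughout, $k$ is a finite field with $q$ elements. For a finite quiver $Q$, with loops and multiple arrows allowed, $\rep(Q)$ is the category of finite dimensional representations over $k$. The full subcategory of those killed by all sufficiently long paths is $\nil(Q)$. Both are profinitary and hereditary. The simple objects of $\nil(Q)$ are the $S_i$, one for each vertex, and $\alpha_i$ is the dimension vector of $S_i$. Paths are written in the order they are traversed. An oriented cycle is {\it simple} if it visits no vertex twice; a loop is a simple cycle.

\section{The language of Hall algebras.}

Let $\sA$ be a profinitary exact category. Its Grothendieck monoid $\Gamma$ is the monoid of isomorphism classes under direct sum, modulo identifying each extension with the split one. The Hall algebra $H=\bigoplus_\gamma H_\gamma$ is the space of finitely supported $\mQ$-valued functions on isomorphism classes, with product
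\[
(fg)(M)=\sum_{N\subset M}f(M/N)\,g(N).
\]
The sum runs over admissible subobjects. We write $[M]$ for the characteristic function of the class of $M$.

The $[M]$ are an orthogonal basis for the positive definite form with $([M],[M])=|\Aut M|^{-1}$. The coproduct is adjoint to the product: $(\Delta x,y\otimes z)=(x,yz)$. This is the coproduct of \cite{BG} up to the order of the two factors, which does not affect primitive elements. For $\gamma\neq0$ put
\[
P_\gamma=\sum_{\alpha+\beta=\gamma,\ \alpha,\beta\neq 0}H_\alpha H_\beta .
\]
By adjointness $V_\gamma$ is the orthogonal complement of $P_\gamma$ in the finite dimensional space $H_\gamma$. Hence
\[
H_\gamma=V_\gamma\oplus P_\gamma ,
\]
and $p_\gamma=0$ if and only if $e_\gamma\in P_\gamma$. Since $U$ is graded, $\Exp$ lies in its completion if and only if $E\subset U$.

\subsection{Finiteness.}

Recall that $\sA$ is {\it cofinitary} if, for each $M$, only finitely many pairs $(A,B)$ occur up to isomorphism in exact sequences $B\to M\to A$.

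\begin{proposition}
\label{finite}
If $\sA$ is profinitary, then $\Gamma$ is locally finite and $\sA$ is cofinitary.
\end{proposition}
\begin{proof}
Fix $\gamma$. Both assertions follow once we know that only finitely many pairs $(A,B)$, up to isomorphism, have $A\oplus B$ of class $\gamma$. There are finitely many possibilities for $Z=A\oplus B$. The decomposition determines an idempotent of $\End(Z)$, and the idempotent determines $A$ and $B$ up to isomorphism. The ring $\End(Z)$ is finite.
\end{proof}

\subsection{Abelian categories.}

From now on $\sA$ is a profinitary abelian category. Its objects have finite length \cite[\S 2.4]{BG}, so $\Gamma$ is the free commutative monoid on the simple objects. The {\it support} of $\gamma$ is the set of simple objects occurring in it, and $S_\gamma$ denotes the semisimple object of class $\gamma$. Induction on length shows that the $V_\gamma$ generate $H$.

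For a set $I$ of simple objects, let $\sA_I$ be the Serre subcategory they generate. If $\gamma$ is supported in $I$, then $H_\gamma$, $P_\gamma$, $V_\gamma$, $U_\gamma$ and $E_\gamma$ are the same for $\sA_I$ as for $\sA$.

\begin{lemma}\mbox{}
\label{test}
\begin{enumerate}
\item Let $W_\beta\subset V_\beta$ be subspaces. If $e_\gamma$ lies in the subalgebra they generate, then $p_\gamma\in W_\gamma$.
\item If $p_\gamma\neq 0$ and $\dim V_\gamma\geq 2$, then $E\not\subset U$.
\item If $p_\gamma=0$ and $\dim V_\gamma=1$, then $U\not\subset E$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it 1)} The degree $\gamma$ part of this subalgebra lies in $W_\gamma\oplus P_\gamma$.

{\it 2)} Apply {\it 1)} to $U$, for which $W_\gamma=0$.

{\it 3)} We have $V_\gamma\subset U$, while $E_\gamma\subset\mQ e_\gamma+P_\gamma=P_\gamma$.
\end{proof}

\section{The exponential algebra.}

\subsection{Semisimple objects.}

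The following inversion of the exponential is well known; see for instance \cite{Re}.

\begin{lemma}
\label{mobius}
The algebra $E$ is generated by the $[S_\gamma]$. For $\gamma\neq 0$, the element $[S_\gamma]$ is congruent modulo $P_\gamma$ to a non-zero multiple of $e_\gamma$.
\end{lemma}
\begin{proof}
For a simple object $S$, let $r_S$ be the order of the finite field $\End(S)$. The subobjects of $S^n$ correspond to the subspaces of an $n$-dimensional space over this field. The Gaussian binomial theorem gives
\begin{equation}
\label{binomial}
\sum_{t=0}^n(-1)^t r^{t(t-1)/2}\binom{n}{t}_{r}=0\qquad (n>0).
\end{equation}
Put $c_\gamma=\prod_S(-1)^{\gamma_S}r_S^{\gamma_S(\gamma_S-1)/2}$. The value of $\Exp\cdot\sum_\gamma c_\gamma[S_\gamma]$ at $M$ is a sum over the subobjects of the socle of $M$. By (\ref{binomial}) it vanishes unless $M=0$, so this product is $1$. In degree $\gamma\neq 0$ we obtain
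\[
e_\gamma+c_\gamma[S_\gamma]=-\sum_{\alpha+\beta=\gamma,\ \alpha,\beta\neq0}c_\beta\, e_\alpha[S_\beta].
\]
This is the second assertion, and the first follows by induction on length.
\end{proof}

\begin{definition}
The category $\sA$ is {\rm layered} if every object $M$ is determined up to isomorphism by its sequence of radical layers $\rad^sM/\rad^{s+1}M$.
\end{definition}

\begin{example}
\label{layered_examples}
Finite length modules over a Noetherian local ring with principal maximal ideal $\mathfrak m$ and finite residue field form a layered category, since they are sums of quotients by powers of $\mathfrak m$. The category $\nil(Q)$ is layered when $Q$ is an oriented cycle with arrows $i\to i+1$. Indeed, its indecomposables are uniserial and determined by their top and length. The number of summands of $M$ with top $S_i$ and length greater than $s$ is the multiplicity of $S_{i+s}$ in the $s$th layer. Semisimple categories are layered, as are direct sums of layered categories.
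\end{example}

The next proof is the usual one for oriented cycles; compare \cite{DDX}.

\begin{proposition}
\label{layered}
If $\sA$ is layered, then $\dim V_\gamma\leq 1$ for all $\gamma$, and $E=U=H$.
\end{proposition}
\begin{proof}
Put $\rho(N)=\sum_s\operatorname{length}(\rad^sN)$. Let $L_0,\dots,L_n$ be the radical layers of $M$. The coefficient of $[N]$ in $[L_0]\cdots[L_n]$ counts filtrations $N=F^0\supset\dots\supset F^{n+1}=0$ with $F^s/F^{s+1}\cong L_s$. Such a filtration satisfies $\rad^sN\subset F^s$, so $\rho(N)\leq\rho(M)$. If equality holds, it is the radical filtration and $N\cong M$. Thus $[L_0]\cdots[L_n]$ equals $[M]$ plus terms with smaller $\rho$. Induction and Lemma \ref{mobius} give $H=E$.

It follows that $H_\gamma=\mQ e_\gamma+P_\gamma$, so $\dim V_\gamma\leq1$. Then $U$ contains every $V_\gamma$, and $U=H$.
\end{proof}

\subsection{Strongly connected supports.}

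The {\it Ext graph} of $\sA$ has the simple objects as vertices, and an arrow $S\to T$ whenever $\Ext^1(S,T)\neq0$. For $\nil(Q)$ it is $Q$ with parallel arrows identified. A set of vertices is {\it strongly connected} if any one of them can be reached from any other by an oriented path within the set.

\begin{lemma}
\label{split}
If the support of $\gamma$ is not strongly connected, then $e_\gamma=e_\alpha e_\beta$ with $\alpha,\beta\neq 0$. In particular $p_\gamma=0$.
\end{lemma}
\begin{proof}
Partition the support into non-empty sets $I$ and $J$ with no arrow from $J$ to $I$, and write $\gamma=\alpha+\beta$ accordingly. Let $M$ have class $\gamma$. If a factor from $J$ lies directly above a factor from $I$ in a composition series, their extension splits and they can be exchanged. So $M$ has a subobject in $\sA_J$ with quotient in $\sA_I$. It is unique because $\Hom(\sA_J,\sA_I)=0$.
\end{proof}

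\begin{corollary}
\label{sufficient}
If $\sA_I$ is layered for every strongly connected component $I$ of the Ext graph, then $E\subset U$.
\end{corollary}
\begin{proof}
By Lemma \ref{split}, $E$ is generated by the $e_\gamma$ supported in a single component. These lie in $U$ by Proposition \ref{layered}.
\end{proof}

\subsection{Counterexamples.}

\begin{proposition}
\label{two}
Suppose a simple object $S$ has $n\geq2$ non-split self-extensions up to isomorphism of the middle term. Then the class $\gamma$ of $S\oplus S$ is an imaginary simple root with $m_\gamma=0$, and $E\not\subset U$.
\end{proposition}
\begin{proof}
Let $M_1,\dots,M_n$ be the middle terms. They are the indecomposables of class $\gamma$, so $\dim H_\gamma=n+1$. The space $P_\gamma$ is spanned by
\[
[S]^2=(r_S+1)[S\oplus S]+[M_1]+\dots+[M_n].
\]
Hence $\dim V_\gamma=n$ and $m_\gamma=0$. Since $e_\gamma$ is not a multiple of $[S]^2$, Lemma \ref{test}(2) applies.
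\end{proof}

\begin{corollary}
\label{sheaves}
Let $X$ be a scheme of finite type over $\mZ$ and $\sA$ its category of coherent sheaves of finite length. Each of {\rm (M)} and {\rm (L)} holds if and only if $\dim_{k(x)}\mathfrak m_x/\mathfrak m_x^2\leq 1$ for every closed point $x$.
\end{corollary}
\begin{proof}
If the condition holds, then $\sA$ is layered and Proposition \ref{layered} applies. If it fails at $x$, the hyperplanes in $\mathfrak m_x/\mathfrak m_x^2$ give at least three ideals of colength two. The corresponding quotients are pairwise non-isomorphic non-split self-extensions of $k(x)$.
\end{proof}

The opposite inclusion can fail even when the Ext graph has no cycles.

\begin{proposition}
\label{hexagon}
Let $\Lambda$ be the $k$-algebra with vertices $1,2,3$, arrows $a_1,a_2,a_3:1\to2$ and $b_1,b_2,b_3:2\to3$, and relations $a_ib_i=0$ for $i=1,2,3$. For the category of finite dimensional representations of $\Lambda$ we have $E\subsetneq U$.
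\end{proposition}
\begin{proof}
Corollary \ref{sufficient} gives $E\subset U$. Let $\gamma=(1,1,1)$. Then $p_\gamma=0$ by Lemma \ref{split}, so by Lemma \ref{test}(3) it is enough to show $\dim H_\gamma/P_\gamma=1$.

The objects of class $\gamma$ are the $M(a,b)$, where $a,b\in\mathbb{P}^2(k)\cup\{0\}$ have disjoint supports. The space $P_\gamma$ is spanned by products $[X][Y]$ in which the supports of $X$ and $Y$ partition $\{1,2,3\}$. When $Y$ has support $\{1\}$ or $\{1,2\}$, these products are the elements $[M(0,b)]$ and $[M(a,0)]$. When $Y$ has support $\{2\}$ or $\{1,3\}$, they are sums of such elements. When $Y$ has support $\{3\}$ or $\{2,3\}$, they are
\[
\sum_b[M(a,b)]\quad(a\textrm{ fixed}),\qquad \sum_a[M(a,b)]\quad(b\textrm{ fixed}).
\]

Consider the bipartite graph on two copies of $\mathbb{P}^2(k)$, with an edge from $a$ to $b$ when their supports are disjoint. We have identified $H_\gamma/P_\gamma$ with its first cohomology group. Points with three non-zero coordinates are isolated, and points with two non-zero coordinates are leaves. What remains is a hexagon on the six coordinate points. So the first cohomology has dimension one.
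\end{proof}

Theorem \ref{main1} now follows from Proposition \ref{finite}, Corollary \ref{sheaves} applied to $\mathbb{A}^2_k$, and Proposition \ref{hexagon}.

\section{The Lie correspondence for hereditary categories.}

\subsection{Primitive generation of $E$.}

Assume $\sA$ is hereditary. We use Green's theorem \cite{Gr}, in the generality recalled in \cite{BG}. It states that $\Delta$ is an algebra homomorphism when $H\otimes H$ is given the product
\[
(x\otimes y)(x'\otimes y')=\chi\cdot xx'\otimes yy' .
\]
Here the four elements are homogeneous, and the non-zero scalar $\chi$, a value of the Euler form, depends only on their degrees. The orthogonality argument below is that of \cite{SV2}, applied to $E$ in place of $H$.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
Subobjects and quotients of a semisimple object are semisimple, so $\Delta[S_\gamma]\in E\otimes E$. By Lemma \ref{mobius} and Green's theorem, $\Delta(E)\subset E\otimes E$.

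Let $D_\gamma\subset P_\gamma$ be the sum of the $E_\alpha E_\beta$ with $\alpha+\beta=\gamma$ and $\alpha,\beta\neq0$. Write $e_\gamma=x+d$ with $d\in D_\gamma$ and $x$ orthogonal to $D_\gamma$. Then $x\in E$, so the $(\alpha,\beta)$ component of $\Delta x$ lies in $E_\alpha\otimes E_\beta$. For $\alpha,\beta\neq 0$ this component is also orthogonal to $E_\alpha\otimes E_\beta$, and therefore vanishes. Thus $x$ is primitive, which forces $x=p_\gamma$.

We have shown that $p_\gamma\in E$ and $e_\gamma\in p_\gamma+D_\gamma$. By induction on length, the $p_\gamma$ generate $E$. Minimality is Lemma \ref{test}(1).
\end{proof}

\begin{remark}
By \cite{BG}, $H$ is the Nichols algebra of $\bigoplus V_\gamma$. A graded subspace generates its own Nichols algebra \cite[Corollary 2.3]{AS}. Thus $E$ is the Nichols algebra of diagonal type with one generator for each $\gamma$ such that $p_\gamma\neq0$, braided by the Euler form. It is determined by this set of degrees, which we now compute for quivers.
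\end{remark}

\subsection{The simple roots of $E$.}

Let $\sA=\nil(Q)$. An element of $H_\gamma$ is an invariant function on
\[
R_\gamma(Q)=\bigoplus_{a:i\to j}\Hom(k^{\gamma_i},k^{\gamma_j})
\]
supported on the nilpotent representations. The trace pairing $\langle x,y\rangle=\sum_a\tr(x_ay_a)$ identifies the dual space with $R_\gamma(Q^{\op})$. Fix a non-trivial character $\psi:k\to\mC^\times$ and put
\[
\widehat f(y)=\sum_{x\in R_\gamma(Q)}f(x)\,\psi(\langle x,y\rangle).
\]
This is an element of the complex Hall algebra of $\rep(Q^{\op})$. The transform of $[S_\gamma]$ is the constant function $1_\gamma$. By Lemma \ref{fourier}, for homogeneous $f$ and $g$ the transform of $fg$ is a power of $q$ times $\widehat f\,\widehat g$. In particular,
\begin{equation}
\label{vanish}
\widehat f(y)=0\quad\textrm{whenever $f\in P_\gamma$ and $y$ is simple.}
\end{equation}

\begin{theorem}
\label{roots}
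For $\gamma\neq0$ the following are equivalent.
\begin{enumerate}
\item $Q$ has a simple representation of dimension vector $\gamma$ over $k$.
\item $p_\gamma\neq0$.
\item Either $\gamma=\alpha_i$ for some $i$, or the support of $\gamma$ is strongly connected and
\begin{equation}
\label{ineq}
\gamma_i\leq\sum_{a:i\to j}\gamma_j,\qquad \gamma_i\leq\sum_{a:j\to i}\gamma_j\qquad\textrm{for every vertex }i.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
{\it 1) $\Rightarrow$ 2)} The dual representation $y$ of $Q^{\op}$ is simple, and $1_\gamma(y)=1$. By (\ref{vanish}), $[S_\gamma]\notin P_\gamma$. Lemma \ref{mobius} gives $e_\gamma\notin P_\gamma$.

{\it 2) $\Rightarrow$ 3)} The support is strongly connected by Lemma \ref{split}. Suppose that $\gamma\neq\alpha_i$ and that the first inequality fails at $i$. Then there is no loop at $i$. In every representation of dimension $\gamma$, the arrows leaving $i$ have a non-zero common kernel. Applying (\ref{binomial}) to this kernel gives
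\[
\sum_{t=0}^{\gamma_i}(-1)^tq^{t(t-1)/2}\,e_{\gamma-t\alpha_i}[S_i^t]=0 .
\]
Every term with $t\geq1$ lies in $P_\gamma$. This is clear if $\gamma\neq t\alpha_i$. If $\gamma=t\alpha_i$, then $t\geq 2$ and $[S_i^t]$ is a multiple of $[S_i]^t$, as there is no loop at $i$. Hence $e_\gamma\in P_\gamma$, a contradiction. The second inequality follows by passing to $Q^{\op}$: duality gives an anti-isomorphism of Hall algebras preserving $e_\gamma$ and $P_\gamma$.

{\it 3) $\Rightarrow$ 1)} For $\gamma=\alpha_i$ take $S_i$. Otherwise apply Proposition \ref{existence} to the full subquiver on the support of $\gamma$.
\end{proof}

This completes the proof of Theorem \ref{main3}.

\begin{example}
If $Q$ is acyclic, only the $\alpha_i$ occur, and $E$ is the composition algebra. If $Q$ is an oriented cycle, one obtains in addition the positive multiples of $(1,\dots,1)$, in agreement with \cite{Sch}. If $Q$ has one vertex and at least one loop, there is one generator in each positive degree.
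\end{example}

\subsection{Quivers with intersecting cycles.}

\begin{proposition}
\label{necessary}
Suppose two distinct simple oriented cycles of $Q$ share a vertex. Then for $\nil(Q)$ there is a $\gamma$ with $p_\gamma\neq0$ and $\dim V_\gamma\geq2$.
\end{proposition}
\begin{proof}
We first construct two simple representations of $Q^{\op}$. This quiver also has two distinct simple cycles with a common vertex. Follow them from that vertex until they part. We obtain simple cycles $c$ and $d$, based at a vertex $v$, whose first arrows differ. The first arrow of $d$ does not occur in $c$, since $c$ leaves $v$ only once.

A closed path $w=a_0\cdots a_{n-1}$ defines a representation $M(w)$ with basis $z_s$, $s\in\mZ/n$. The vector $z_s$ lies at the source of $a_s$. The arrow $a_s$ sends it to $z_{s+1}$, and the other arrows kill it. Suppose no non-trivial rotation fixes $w$. Then the rotation of $w$ beginning at $s$ fixes $z_s$ and kills the other basis vectors. A non-zero subrepresentation therefore contains some $z_s$, hence all of them, and $M(w)$ is simple.

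Take
\[
y_1=M(ddccc),\qquad y_2=M(dcdcc).
\]
In both paths the visits to $v$ are exactly the boundaries of the five blocks. A rotation fixing either path must therefore rotate the blocks, and so is trivial. Thus $y_1$ and $y_2$ are simple, and they have the same dimension vector $\gamma$. By Theorem \ref{roots}, $p_\gamma\neq0$.

Let $C\subset Q$ be the subquiver with all the vertices of $Q$, such that the arrows of $C^{\op}$ are those of $c$. The restrictions of $y_1$ and $y_2$ to $C^{\op}$ are nilpotent, because the first arrow of $d$ has been removed. They are not isomorphic, because $c^3$ acts non-trivially on $y_1$ and by zero on $y_2$. The category $\nil(C^{\op})$ is layered. By Proposition \ref{layered}, some product $e_{\beta_1}\cdots e_{\beta_n}$ in its Hall algebra takes different values on the two restrictions.

Form $g=[S_{\beta_1}]\cdots[S_{\beta_n}]$ in the Hall algebra of $\nil(C)$. Its transform is a non-zero multiple of $1_{\beta_1}\cdots1_{\beta_n}$, and the latter agrees with $e_{\beta_1}\cdots e_{\beta_n}$ on nilpotent representations. Let $f\in H_\gamma$ be the extension by zero of $g$ along $R_\gamma(C)\subset R_\gamma(Q)$. Directly from the definition, $\widehat f(y)=\widehat g(y|_{C^{\op}})$. Hence $\widehat f(y_1)\neq\widehat f(y_2)$.

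By (\ref{vanish}), the rule $h\mapsto(\widehat h(y_1),\widehat h(y_2))$ defines a linear map $H_\gamma/P_\gamma\to\mC^2$. It sends $[S_\gamma]$ to $(1,1)$ and $f$ to a vector off the diagonal. So $\dim V_\gamma\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose two simple cycles meet. Proposition \ref{necessary} and Lemma \ref{test}(2) give $E\not\subset U$ for $\nil(Q)$. The same holds for $\rep(Q)$, which contains $\nil(Q)$ as a Serre subcategory.

Suppose the simple cycles are pairwise disjoint. Every arrow inside a strongly connected component of $Q$ lies on a simple cycle, so each component is an oriented cycle or a vertex without loops. For $\nil(Q)$ we conclude by Example \ref{layered_examples} and Corollary \ref{sufficient}.

Now consider $\rep(Q)$. A simple representation is supported in one component of $Q$. If $\Ext^1(S,T)\neq0$, there is an arrow from the support of $S$ to that of $T$. Hence each strongly connected component of the Ext graph consists of representations of a single component of $Q$. By Fitting's lemma, the representations of an oriented cycle form the direct sum of the nilpotent ones and those on which every arrow is invertible. The second summand is the category of finite length $k[t,t^{-1}]$-modules. Both summands are layered, so Corollary \ref{sufficient} applies again.
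\end{proof}

\begin{example}
The Lie correspondence fails for nilpotent representations of $1\rightleftarrows2\rightleftarrows3$. Here no simple object has a self-extension, and all $\Ext^1$ groups between simple objects have dimension at most one.
\end{example}

\appendix

\section{The Fourier transform}

The compatibility of the Fourier transform with Hall products is due to Lusztig \cite{Lu} and Sevenhant and Van den Bergh \cite{SV1}. We include the calculation to make clear that loops and cycles cause no difficulty.

\begin{lemma}
\label{fourier}
Let $f$ and $g$ be invariant functions on $R_\alpha(Q)$ and $R_\beta(Q)$. Then $\widehat{fg}=q^n\,\widehat f\,\widehat g$, where $n=\sum_{a:i\to j}\alpha_i\beta_j$.
\end{lemma}
\begin{proof}
Let $M$ be the graded vector space of dimension $\alpha+\beta$. Then
\[
\widehat{fg}(y)=\sum_{N}\ \sum_{x:\,xN\subset N}f(x_{M/N})\,g(x_N)\,\psi(\langle x,y\rangle),
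\]
where $N$ runs over graded subspaces of dimension $\beta$. The $x$ with given $x_N$ and $x_{M/N}$ form a coset of $\bigoplus_{a:i\to j}\Hom(M_i/N_i,N_j)$, a space with $q^n$ elements. The sum over this coset vanishes unless $y$ annihilates that space, that is, unless $y_a(N_j)\subset N_i$ for all $a$. In that case $N$ is a subrepresentation of $y$, and $\langle x,y\rangle=\langle x_{M/N},y_{M/N}\rangle+\langle x_N,y_N\rangle$. The contribution of $N$ is then $q^n\widehat f(y_{M/N})\,\widehat g(y_N)$.
\end{proof}

\section{Simple representations over finite fields}

Over an algebraically closed field of characteristic zero, the dimension vectors of simple representations were found by Le Bruyn and Procesi \cite{LP}. We follow their strategy of contracting arrows and lowering the dimension at a vertex where it is largest. Genericity arguments are not available over a small field, so we replace them with explicit choices. Simplicity is checked in the manner of Norton's irreducibility test.

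\begin{proposition}
\label{existence}
Let $Q$ be strongly connected, and let $\gamma$ satisfy (\ref{ineq}) with all $\gamma_i\geq1$. Then $Q$ has a simple representation of dimension vector $\gamma$ over $k$ on which some arrow acts non-trivially.
\end{proposition}
\begin{proof}
{\it Step 1: contraction.} Call an arrow $a:l\to j$ with $l\neq j$ {\it thin} if it is the only arrow leaving $l$ and the only arrow entering $j$. In that case (\ref{ineq}) gives $\gamma_l=\gamma_j$, and the hypotheses pass to the quiver $\bar Q$ obtained by contracting $a$. By induction on the number of vertices, $\bar Q$ has a representation $\bar M$ of the required kind. Extend it to a representation $M$ of $Q$ by letting $a$ act as the identity.

Let $N\subset M$ be a subrepresentation. Placing $N_l$ or $N_j$ at the contracted vertex gives subrepresentations $N'\subset N''$ of $\bar M$, and every arrow of $\bar Q$ maps $N''$ into $N'$. Some arrow acts non-trivially, so we cannot have both $N'=0$ and $N''=\bar M$. Hence $N=0$ or $N=M$. We may therefore assume that $Q$ has no thin arrow.

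Fix a vertex $i$ at which $\gamma$ takes its minimal value $m$, and a simple cycle $c$ based at $i$. We show, by induction on $\sum_j\gamma_j$, that there is a simple representation $M$ for which $c$ acts invertibly and irreducibly on $M_i$.

{\it Step 2: constant $\gamma$.} Let the first arrow of $c$ act by an element of $\mathrm{GL}_m(k)$ with irreducible characteristic polynomial, and all other arrows by the identity. A subrepresentation has the same dimension at every vertex, and at $i$ this dimension is $0$ or $m$.

{\it Step 3: lowering the dimension.} Now let $D=\max_j\gamma_j>m$. We claim there is a vertex $j$ with $\gamma_j=D$ such that $\gamma-\alpha_j$ satisfies (\ref{ineq}).

Let $l\neq j$ be vertices of dimension $D$. Say that $l$ {\it leans out} on $j$ if exactly one arrow leaves $l$ and it ends at $j$. Say that $l$ {\it leans in} on $j$ if exactly one arrow enters $l$ and it starts at $j$.

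The inequalities for $\gamma-\alpha_j$ hold at $j$ itself, whether or not $j$ has a loop. Suppose the first fails at $l\neq j$. There are then $n\geq1$ arrows $l\to j$, and
\[
n(D-1)+s<\gamma_l\leq D,
\]
where $s$ is the contribution of the other arrows leaving $l$. As $D\geq2$, this forces $n=1$, $s=0$ and $\gamma_l=D$. So $l$ leans out on $j$. Likewise, if the second inequality fails at $l$, then $l$ leans in on $j$.

If the claim were false, there would be an infinite sequence $j_0,j_1,\dots$ with $j_{t+1}$ leaning on $j_t$. Two consecutive steps of different kinds would produce a thin arrow, so all steps are of the same kind. The sequence repeats a vertex. It therefore contains a non-empty set of vertices of dimension $D$ that no arrow leaves, or that no arrow enters. Strong connectedness makes $\gamma$ constant, a contradiction.

{\it Step 4: adding a vector.} Take $j$ as in Step 3, and note that $j\neq i$. Let $M'$ be a representation of dimension $\gamma-\alpha_j$ given by induction, with arrows acting by maps $x'_a$. The spaces
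\[
\mathrm{In}=\bigoplus_{a:l\to j}M'_l,\qquad \mathrm{Out}=\bigoplus_{a:j\to l}M'_l
\]
have dimension at least $D$. If $j$ has no loop, this is (\ref{ineq}) for $\gamma$. Otherwise a loop contributes $D-1$, and $j$ also has arrows to and from other vertices.

Since $M'_i$ generates $M'$, there is an ordered homogeneous basis $B$ of $M'$ that begins with a basis of $M'_i$, and in which every later element is $x'_az$ for a chosen arrow $a$ and earlier element $z$. We arrange that the first elements so added are the images of the basis of $M'_i$ along the proper initial segments of $c$. These are independent because $c$ is simple and acts invertibly. The $D-1$ pairs $(a,z)$ used at the vertex $j$ define $D-1$ vectors of $\mathrm{In}$. Choose a non-zero linear form $\lambda=(\lambda_a)$ on $\mathrm{In}$ that kills them.

Dually, there is an ordered homogeneous basis $B^*$ of $(M')^*$ that begins with a basis of $(M'_i)^*$, and in which every later element is $\xi\circ x'_a$ for a chosen arrow $a$ and earlier element $\xi$. The $D-1$ pairs $(a,\xi)$ used at $j$ define linear forms on $\mathrm{Out}$. Choose a non-zero vector $\mu=(\mu_a)\in\mathrm{Out}$ killed by them.

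Let $M=M'\oplus ku$, with $u$ placed at $j$. For $z\in M'$ put
\[
x_az=\begin{cases}x'_az+\lambda_a(z)u&\textrm{if $a$ ends at }j,\\ x'_az&\textrm{otherwise,}\end{cases}
\]
and put $x_au=\mu_a$ for each arrow $a$ leaving $j$.

By the choice of $\lambda$, the recursion defining $B$ remains valid in $M$. The subrepresentation generated by $M_i$ therefore contains $B$. Since $\lambda\neq0$, it also contains $u$, and so equals $M$. The action of $c$ on $M_i$ is unchanged: its proper initial segments are part of the recursion, and its last arrow does not end at $j$.

Extend the elements of $B^*$ by zero on $u$. By the choice of $\mu$, the recursion defining $B^*$ remains valid in $M$. A subrepresentation $N$ with $N_i=0$ is therefore killed by $B^*$, and so lies in $ku$. Since $\mu\neq0$, it is zero.

Thus a non-zero subrepresentation $N$ has $N_i\neq0$. The irreducibility of $c$ gives $N_i=M_i$, and hence $N=M$.
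\end{proof}

\end{document}
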